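\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{A grid theorem for acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky and Seymour asked whether the grid theorem of Robertson and Seymour has a version for acyclic digraphs. We give one. Say a digraph has ``$r$-width'' at most $w$ if its vertices can be ordered so that each is joined to at most $w$ earlier vertices by paths that run through later vertices and change direction fewer than $r$ times; for symmetric digraphs this is tree-width. We prove that planar digraphs, and more generally digraphs from any proper minor-closed class, have bounded $2$-width if and only if they contain no large acyclic grid, and in that case they have bounded $r$-width for every $r$. For arbitrary digraphs there is just one further obstruction, a dense minor whose branch sets change direction a bounded number of times.
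\end{abstract}

\section{Introduction}

We begin with the grid theorem of Robertson and Seymour~\cite{GM5}:
\begin{thm}\label{GM5}
A class of graphs has bounded tree-width if and only if some grid is a minor of none of its members.
\end{thm}
Kawarabayashi and Kreutzer~\cite{KK} found a version of this for the cylindrical grid in general digraphs, and Chudnovsky and Seymour~\cite{CS} found one for the ``diwall'' in digraphs drawn in the plane. Both these obstructions have directed cycles, so neither theorem restricts an acyclic digraph. There is a third kind of directed grid, in which every edge points right or down. Chudnovsky and Seymour observed that no analogue of \ref{GM5} was known for it, and asked whether there is a version of \ref{GM5} for acyclic digraphs. This paper answers their question, without assuming that the host digraph is planar, or even acyclic.

As in~\cite{CS}, we say $G$ {\em embeds} $H$ if some subdigraph of $G$ is a subdivision of $H$, and we work with walls. The {\em $k\times k$ acyclic wall} has vertices $a_{i,j},b_{i,j}$ for $1\le i,j\le k$, and edges from $a_{i,j}$ to $b_{i,j}$, and from $b_{i,j}$ to $a_{i,j+1}$ and $a_{i+1,j}$ when these exist. (See Figure \ref{fig:wall}.) It is the union of $k$ ``horizontal'' and $k$ ``vertical'' directed paths, and contracting the edges $a_{i,j}b_{i,j}$ gives the acyclic grid. Up to a change in $k$, excluding the wall is the same as excluding the acyclic grid as a butterfly minor.

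\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,dot/.style={circle,fill,inner sep=1.4pt}]
\foreach \i in {1,2,3,4} \foreach \j in {1,2,3,4} {
 \node[dot] (a\i\j) at (\j*1.3-0.22,-\i+0.2) {};
 \node[dot] (b\i\j) at (\j*1.3+0.22,-\i-0.2) {};
 \draw[->] (a\i\j)--(b\i\j);}
\foreach \i in {1,2,3,4} \foreach \j/\n in {1/2,2/3,3/4} {
 \draw[->] (b\i\j)--(a\i\n);
 \draw[->] (b\j\i)--(a\n\i);}
\end{tikzpicture}
\caption{The $4\times 4$ acyclic wall.}\label{fig:wall}
\end{figure}

What should replace tree-width? Directed tree-width is zero for all acyclic digraphs. The tree-width of the underlying graph is too large: take a big grid, direct the columns downwards, and direct each horizontal edge from an odd column to an even one. Now no directed path meets three columns, so there is no large acyclic wall.

Recall that a graph has tree-width at most $w$ if and only if its vertices can be ordered so that each vertex $v$ is joined to at most $w$ earlier vertices by paths whose internal vertices are later than $v$ (see~\cite{Bod}). We keep this definition and restrict the paths. An {\em $r$-path} of a digraph is a path made of at most $r$ directed paths laid end to end, each traversed forwards or backwards. (In the language of~\cite{CS}, it has change number less than $r$.) Given a linear order of $V(G)$, say $u$ is an {\em $r$-predecessor} of $v$ if $u$ is earlier than $v$, and there is an $r$-path between them with all its internal vertices later than $v$. The {\em $r$-width} of $G$ is the least $w$ such that in some order, every vertex has at most $w$ $r$-predecessors.

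For instance, the grid just described has $r$-width at most $2r+1$, as we see by ordering it row by row. The $1$-width of an acyclic digraph is at most its maximum indegree, so the first interesting case is $r=2$. For planar digraphs, and well beyond, the wall is the only obstruction:

\begin{thm}\label{minorfree}
Let $t\ge 1$, and let $\mathcal C$ be a class of digraphs whose underlying graphs have no $K_t$ minor. The following are equivalent:
\begin{itemize}
\item for some $k$, no member of $\mathcal C$ embeds the $k\times k$ acyclic wall;
\item the members of $\mathcal C$ have bounded $2$-width;
\item for each $r\ge 1$, the members of $\mathcal C$ have bounded $r$-width;
\item there exists $c$ such that, for every $G\in \mathcal C$, every $n$, and every set of directed paths of $G$ no $n+1$ of which are disjoint, some set of at most $cn$ vertices meets all the paths.
\end{itemize}
\end{thm}

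General digraphs need a second obstruction. A dense bipartite graph, directed from one side to the other, has large width and no directed path with two edges. An {\em $r$-tree} is a subdigraph whose underlying graph is a tree, and all of whose paths are $r$-paths. A simple graph $H$ is an {\em $r$-shallow minor} of $G$ if there are disjoint $r$-trees $T_v\;(v\in V(H))$ of $G$, with an edge of $G$ between $T_u,T_v$ (in either direction) for each $uv\in E(H)$. Say $G$ is {\em $(r,d)$-sparse} if all its $r$-shallow minors have average degree at most $d$. Our main result is:

\begin{thm}\label{mainthm}
For all $k,r,d\ge 1$ there exists $w$ such that every $(24r+5,d)$-sparse digraph that does not embed the $k\times k$ acyclic wall has $r$-width at most $w$.
\end{thm}
It has an easy converse:
\begin{thm}\label{converse}
Every digraph that embeds the $k\times k$ acyclic wall has $2$-width at least $k-1$. Every digraph with $(2r+1)$-width at most $w$ is $(r,2w)$-sparse.
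\end{thm}
Thus a class of digraphs has bounded $r$-width for every $r$ if and only if it excludes an acyclic wall and, for every $r$, its $r$-shallow minors have bounded average degree.

The proof of \ref{mainthm} has three stages. First we show that two large families of disjoint directed paths cannot cross each other completely unless there is a wall. Second, and this is the heart of the matter, we show that every set $X$ of vertices extends to a set $S$ of size $O(|X|)$ such that each vertex outside $S$ can reach only a bounded number of vertices of $S$ by $r$-paths. Third, we build a nested sequence of such sets, each about a constant factor smaller than the one before, and read off the order. The last section discusses related work.

\section{Paths, trees and orders}

Digraphs in this paper are finite, and ``disjoint'' means vertex-disjoint. Loops make no difference, so we assume there are none. Paths and trees need not be directed unless we say so, and a single vertex counts as a directed path. Subpaths of $r$-paths are $r$-paths, and subtrees of $r$-trees are $r$-trees. If there is an $r$-path between $u,v$ and an $s$-path between $v,w$, then their union includes an $(r+s)$-path between $u,w$.

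We obtain trees by searching alternately forwards and backwards, as Thorup does in~\cite{Thorup}.

\begin{thm}\label{gettree}
Let $A$ be a directed path of $G$, and let $B$ be a set of vertices, each joined to $V(A)$ by an $r$-path. Then there is a tree $T$ including $A$ and $B$, such that each leaf of $T$ is in $B$ or is an end of $A$, and each vertex of $T$ is joined to $V(A)$ by a $2r$-path of $T$. In particular $T$ is a $(4r+1)$-tree, and a $4r$-tree if $A$ has only one vertex.
\end{thm}
\Proof Let $T_0=A$. For $j$ odd, let $T_j$ be obtained from $T_{j-1}$ by growing out-trees, until it contains every vertex reachable from $V(T_{j-1})$ by a directed path. For $j$ even, do the same with in-trees and vertices that can reach $V(T_{j-1})$. Each vertex of $T_j$ is joined to $V(A)$ by a $j$-path of $T_j$, and $B\subseteq V(T_{2r})$. Let $T$ be the minimal subtree of $T_{2r}$ including $A$ and $B$. This proves \ref{gettree}.\bbox

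All the easy implications come from the next observation.

\begin{thm}\label{latest}
Fix a linear order of $V(G)$. Let $\mathcal T$ be a nonempty set of $r$-trees, and choose $T\in \mathcal T$ such that its earliest vertex $v$ is as late as possible. Then every member of $\mathcal T$ that meets $T$ contains $v$ or a $2r$-predecessor of $v$; and every member joined to $T$ by an edge contains $v$ or a $(2r+1)$-predecessor of $v$.
\end{thm}
\Proof Let $T'$ be such a member, not containing $v$. It has a vertex $u$ earlier than $v$. There is a $2r$-path (respectively, a $(2r+1)$-path) from $v$ to $u$ with all its vertices in $T\cup T'$. Its first vertex that is earlier than $v$ is not in $T$, and so is in $T'$, and is a predecessor as required. This proves \ref{latest}.\bbox

\noindent{\bf Proof of \ref{converse}.}\ \ Apply \ref{latest}, with $r=1$, to the horizontal and vertical paths of a subdivided wall. There are $k$ disjoint members that meet $T$, so $v$ has at least $k-1$ $2$-predecessors.

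Next, if some $r$-shallow minor has average degree more than $2w$, then some $r$-shallow minor has minimum degree more than $w$. By \ref{latest} applied to its trees, in every order some vertex has more than $w$ $(2r+1)$-predecessors. This proves \ref{converse}.\bbox

\begin{thm}\label{packing}
Let $G$ have $2r$-width at most $w$, and let $\mathcal T$ be a set of $r$-trees of $G$, no $n+1$ of which are disjoint. Then some set of at most $(w+1)n$ vertices meets every member of $\mathcal T$.
\end{thm}
\Proof We may assume $\mathcal T\neq\emptyset$. By \ref{latest}, there exist $T\in \mathcal T$ and a set of at most $w+1$ vertices that meets every member meeting $T$. Among the members disjoint from $T$, no $n$ are disjoint, and the result follows by induction on $n$. This proves \ref{packing}.\bbox

\section{Webs}

An {\em $n$-web} is a pair $(\mathcal P,\mathcal Q)$, where $\mathcal P$ and $\mathcal Q$ are each a set of $n$ disjoint directed paths, and every member of $\mathcal P$ meets every member of $\mathcal Q$. The intersections may be as complicated as we like. In this section we prove:

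\begin{thm}\label{webthm}
For every $k\ge1$ there exists $c$ such that every digraph with a $c$-web embeds the $k\times k$ acyclic wall.
\end{thm}
Extracting a grid from two crossing families of paths is an idea that goes back to~\cite{RRST}, and it is central in~\cite{KK,HKMM}. There, one family is normally chosen to be minimal with respect to the other. We cannot arrange that, so we give a proof. It uses the following.

\begin{thm}\label{balanced}
For every $k\ge 1$ there exists $g$ such that, if $G$ does not embed the $k\times k$ acyclic wall and $W\subseteq V(G)$ with $|W|\ge 2$, then there is a set $X$ of at most $g$ vertices such that every strong component of $G\setminus X$ contains at most half of $W$.
\end{thm}
When $G$ is acyclic this is trivial, with $X=\emptyset$. In general it is a consequence of the directed grid theorem. If no such $X$ exists, then the strong components containing most of $W$ form a haven of order $g+1$, and so $G$ has directed tree-width at least $g$, by~\cite{JRST}. For $g$ large, $G$ therefore embeds a large cylindrical wall, by~\cite{KK}. By cutting open the concentric cycles of that wall and keeping only its outward paths, we obtain the acyclic wall.

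\begin{thm}\label{sweep}
For all $k,n\ge 1$ there exists $n'$ with the following property. Let $(\mathcal P,\mathcal Q)$ be an $n'$-web in a digraph $G$ that does not embed the $k\times k$ acyclic wall. Then there exist $U\subseteq V(G)$, subsets $\mathcal P'\subseteq \mathcal P$ and $\mathcal Q'\subseteq \mathcal Q$ of size $n$, and a subpath $R$ of a member of $\mathcal P\cup \mathcal Q$, such that:
\begin{itemize}
\item each member of $\mathcal P'\cup \mathcal Q'$ meets $U$ in a final subpath, and these subpaths form an $n$-web;
\item $R$ is disjoint from $U$, and meets every member of $\mathcal P'$ or every member of $\mathcal Q'$.
\end{itemize}
\end{thm}
\Proof Let $n'$ be large. For each pair $(P,Q)\in \mathcal P\times \mathcal Q$ choose a vertex of $P\cap Q$, and let $W$ be the set of these $n'^2$ vertices. Choose $g,X$ as in \ref{balanced}. Number the strong components of $G\setminus X$ so that no edge goes from a later one to an earlier one. Some initial segment of them contains between $1/4$ and $3/4$ of $W$; let $U$ be the union of the others.

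Discard $g$ paths from each of $\mathcal P,\mathcal Q$, including all that meet $X$, and let $m=n'-g$. Each remaining path meets $U$ in a final subpath, if at all. Call a pair $(P,Q)$ of remaining paths {\em late} if its chosen vertex is in $U$, and {\em early} otherwise. Since $n'$ is large, there are at least $m^2/5$ pairs of each kind. Call a path {\em mixed} if it is in at least $m/100$ pairs of each kind.

\claim{1}{One of $\mathcal P,\mathcal Q$ has at least $m/100$ mixed members.}
Suppose not. Then at least $(1/5-2/100)m\ge m/6$ members of $\mathcal P$ are each in fewer than $m/100$ late pairs. Similarly, at least $m/6$ members of $\mathcal Q$ are each in fewer than $m/100$ early pairs. These paths form at least $m^2/36$ pairs, and fewer than $m^2/100$ of them are of each kind, which is impossible. This proves (1).

\medskip
We may assume that $\mathcal P$ has at least $m/100$ mixed members. By averaging, some $Q\in \mathcal Q$ forms early pairs with at least $m/10^4$ of them. Each of these is in at least $m/100$ late pairs. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, since $m$ is large, there is a set $\mathcal P'$ of $n$ of them, and a set $\mathcal Q'\subseteq \mathcal Q$ of size $n$, such that all pairs in $\mathcal P'\times \mathcal Q'$ are late. Let $R=Q\setminus U$. This proves \ref{sweep}.\bbox

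\begin{thm}\label{freeset}
Let $h\ge 3$, and let $\Gamma$ be a digraph with vertex set $\{1,\ldots,N\}$, where $N=h^4+2$, that has a directed path from $a$ to $b$ whenever $a<b$. Then there are distinct vertices $x_1,\ldots,x_h$ such that for $1\le i<h$, some directed path from $x_i$ to $x_{i+1}$ has at most $h$ edges and no internal vertex in $\{x_1,\ldots,x_h\}$.
\end{thm}
\Proof We may assume that no directed path has $h$ vertices. For all $a<b$ fix a directed path from $a$ to $b$, and call $\{a,b,x\}$ {\em bad} if $x$ is an internal vertex of this path. There are at most $h\binom N2$ bad triples, so a random set of $h$ vertices includes at most $h^4/(2(N-2))<1$ of them on average. Take a set that includes none, in increasing order. This proves \ref{freeset}.\bbox

\noindent{\bf Proof of \ref{webthm}.}\ \ Let $h=k+2$, $N=h^4+2$ and $m=2^{N^2}hk(k+1)$. Choose $c$ so large that, starting from a $c$-web, we can apply \ref{sweep} $2m$ times, each time to the web produced the time before, and finish with an $N$-web. Suppose that $G$ has a $c$-web and does not embed the wall.

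\claim{1}{There are disjoint directed paths $P_1,\ldots,P_N$, and disjoint directed paths $R_1,\ldots,R_m$, such that each $R_j$ meets each $P_i$, and for $j<j'$ all vertices of $P_i\cap R_j$ precede all vertices of $P_i\cap R_{j'}$ in $P_i$.}
Let $G_0$ be the union of the paths of the first web, and let the $j$th application of \ref{sweep} produce $U_j$, $R_j$, and a web with union $G_j$. Thus $R_j\subseteq G_{j-1}\setminus U_j$ and $G_j\subseteq G_{j-1}[U_j]$, so the paths $R_j$ are disjoint.

Let $P$ be a path of the first web that includes a path of the last. By induction on $j$, $P$ meets $G_j$ exactly in the corresponding path of the $j$th web, which is a final subpath of $P$. Hence its vertices in $R_j$ precede its vertices in $G_j$, and in particular they precede those in $R_{j'}$ for $j'>j$. There are two families of $N$ such paths $P$, and each $R_j$ meets all members of one of them. So one family is met in this way $m$ times, and by renumbering we obtain (1).

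\medskip
A {\em rung} of $R_j$ is a subpath from some $P_a$ to a different $P_b$, with no internal vertex in $P_1\cup\cdots\cup P_N$. Let $\Gamma_j$ be the digraph on $\{1,\ldots,N\}$ with an edge from $a$ to $b$ when there is such a rung. At least $hk(k+1)$ of the digraphs $\Gamma_j$ are equal, say to $\Gamma$; discard the other paths $R_j$. If we number $P_1,\ldots,P_N$ in the order that one of the remaining paths $R_j$ first meets them, then $\Gamma$ satisfies the hypothesis of \ref{freeset}. Let $x_1,\ldots,x_h$ be as in \ref{freeset}, and call $P_{x_1},\ldots,P_{x_h}$ the {\em rows}.

Divide the remaining paths $R_j$, in order, into $k(k+1)$ groups of $h$. Given a group and $1\le i<h$, follow the path of $\Gamma$ from $x_i$ to $x_{i+1}$. Realize its successive edges by rungs of successive members of the group, and join consecutive rungs along the path $P_a$ on which one ends and the next begins. By (1), this gives a directed path from the $i$th row to the next, with no internal vertex in any row. Also by (1), paths obtained from different groups are disjoint, and their ends occur on each row in the order of the groups.

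Use the groups in order, with $i=1,\ldots,k+1$, then $i=1,\ldots,k+1$ again, and so on, $k$ times. These paths, together with the rows other than the first and last, include a subdivision of the $k\times k$ acyclic wall, a contradiction. This proves \ref{webthm}.\bbox

\section{Closed sets}

Let $S\subseteq V(G)$. We say $S$ is {\em $(r,C)$-closed} if for every $v\notin S$, there are at most $C$ vertices $u\in S$ joined to $v$ by an $r$-path with no other vertex in $S$. In a symmetric digraph, this says that each component of $G\setminus S$ has at most $C$ neighbours in $S$. We will show that every set $X$ is included in a closed set of size at most $C|X|$. We need a little more: if $X$ is revealed one vertex at a time, we can keep such a set up to date, and use only $C|X|$ vertices altogether.

\begin{thm}\label{closure}
For all $k,r,d\ge 1$ there exists $C\ge1$ with the following property. Let $G$ be a $(4r+5,d)$-sparse digraph that does not embed the $k\times k$ acyclic wall. There is a procedure that receives vertices $x_1,x_2,\ldots$ one at a time, and responds to each $x_j$, before receiving the next, with an $(r,C)$-closed set $S_j$ containing $x_1,\ldots,x_j$, in such a way that $|S_1\cup\cdots\cup S_j|\le Cj$ for all $j$.
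\end{thm}
\Proof We may assume that $d$ is an integer. Let $c$ be as in \ref{webthm}, and define
$$s=r+1,\quad \rho=4s+1,\quad L=4d,\quad b=(L+2)(\rho+3),\quad \Delta=2bL,\quad K=c\Delta^{c^2}.$$
Thus $G$ is $(\rho,d)$-sparse and has no $c$-web.

The procedure maintains a {\em frame}. This consists of a forest $F$ of $G$, whose components we call {\em pieces}; a set $Z\subseteq V(F)$ of {\em pins}; and a set of {\em links}, which are ordered pairs $(u,u')$ of vertices of $F$ that are adjacent in $G$ (in either direction), with $u\in Z$. We require that:
\begin{itemize}
\item each piece is a $\rho$-tree with at most $b$ pins;
\item each vertex of $F$ that is not a pin has indegree one and outdegree one in $F$;
\item for each piece $A$, the links with first vertex in $A$ have their second vertices in distinct pieces, all different from $A$.
\end{itemize}
The components of $F\setminus Z$ are directed paths, which we call {\em cells}. Each piece has fewer cells than pins. Vertices not in $F$ are {\em outside}, and a {\em part} is a cell or a single outside vertex. A part $\sigma$ {\em reaches} a vertex $u\in V(F)\setminus V(\sigma)$ if there is an $s$-path from $\sigma$ to $u$ with all its internal vertices outside. In that case $\sigma$ also reaches the piece containing $u$, and the cell containing $u$ if there is one.

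The frame starts empty, and is changed by two operations.
\begin{itemize}
\item {\em Insertion} of a vertex $x$. If $x$ is a pin, do nothing. Otherwise let $\sigma$ be the part containing $x$. If $\sigma$ is a cell, delete it from its piece. Make $\sigma$ a new piece, whose pins are $x$ and the ends of $\sigma$.
\item {\em Extension} of a part $\sigma$ that reaches $L$ pieces not including $\sigma$. Choose $s$-paths from $\sigma$ to $L$ such pieces, with their internal vertices outside, and let the last two vertices of the $i$th path be $u_i,u_i'$. Apply \ref{gettree} to $\sigma$ and $\{u_1,\ldots,u_L\}$, in the subdigraph induced on $V(\sigma)$ and the outside vertices. We obtain a $\rho$-tree $T$ with at most $L+2$ leaves. If $\sigma$ is a cell, delete it from its piece. Make $T$ a new piece. Its pins are $u_1,\ldots,u_L$ and all vertices that do not have indegree one and outdegree one in $T$. Add the links $(u_1,u_1'),\ldots,(u_L,u_L')$.
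\end{itemize}

Let us check that the result is a frame. The tree $T$ has at most $L$ vertices of degree three or more, and is the union of at most $L+2$ paths between leaves, each changing direction fewer than $\rho$ times. So it has at most $b$ pins. The neighbours of a cell in its piece are pins, so the second condition is preserved. The third is preserved because vertices in different pieces remain in different pieces, and because $\sigma$ contains no pin and so no old link starts in the new piece.

Note that pins remain pins, and $V(F)$ only grows. Each operation increases the number of pieces by at most two, and creates at most $2b$ pins and cells.

\claim{1}{At any time when there have been $j$ insertions, there have been at most $j$ extensions.}
Suppose there have been $e$ extensions. There are at most $2(j+e)$ pieces, and there are $Le$ links. Different links give different ordered pairs of adjacent pieces. Since $G$ is $(\rho,d)$-sparse, it follows that $Le\le 2d(j+e)$, and so $e\le j$. This proves (1).

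\medskip
When the procedure receives $x_j$, it inserts $x_j$, and then performs extensions for as long as possible. By (1) it stops; we call the result the {\em $j$th frame}, the $0$th being empty. In this frame each part reaches at most $L$ pieces, and hence at most $\Delta$ pins and cells. Say two cells are {\em adjacent} if one reaches the other, a symmetric relation. Distances between cells will be measured in the graph so defined, which has maximum degree at most $\Delta$. In particular, there are at most $\Delta^{i+1}$ cells within distance $i$ of a given cell.

An {\em escape} for a cell $\sigma$ is a directed path of $G\setminus Z$ with one end in $\sigma$, the other end in a cell at distance $c$ from $\sigma$, and no other vertex in a cell at distance $c$ or more. It may be directed towards $\sigma$ or away from it. Consecutive cells along a directed path of $G\setminus Z$ are equal or adjacent. So every such path that meets both $\sigma$ and a cell at distance at least $c$ from $\sigma$ includes an escape for $\sigma$.

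\claim{2}{For each cell $\sigma$, some set of at most $2K$ vertices meets every escape for $\sigma$.}
Suppose there are $K$ disjoint escapes for $\sigma$. Each meets cells at distances $0,1,\ldots,c-1$ from $\sigma$, and there are at most $\Delta^{c^2}$ possible lists of such cells. So some $c$ of the escapes all meet the same $c$ cells, and this is a $c$-web, a contradiction. Now apply Menger's theorem in $G\setminus Z$, once to the directed paths from $\sigma$ to the cells at distance $c$, and once to those in the opposite direction. This proves (2).

\medskip
For each cell $\sigma$, let $Y_\sigma$ be a minimal set of at most $2K$ vertices meeting every escape for $\sigma$. If the set chosen for $\sigma$ in the previous frame still has this property, we keep it. Define
$$S_j=Z\cup\bigcup_\sigma Y_\sigma.$$
Each $y\in Y_\sigma$ lies on an escape for $\sigma$. So there is a cell within distance $c$ of $\sigma$ that either contains $y$, or is joined to $y$ by a directed path all of whose other vertices are outside. Choose one, and call it a {\em home} of $y$. Each cell is a home of at most $2K\Delta^{c+1}$ vertices.

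\claim{3}{$S_j$ is $(r,C_1)$-closed, where $C_1$ depends only on $k,r,d$.}
Let $v\notin S_j$, and let $P$ be an $r$-path from $v$ to some $y\in S_j$, with no other vertex in $S_j$. Let $\tau$ be the last cell met by $P\setminus y$, or the part $\{v\}$ if there is none.

No directed subpath of $P\setminus y$ includes an escape, so the cells that it meets pairwise have distance less than $c$. Moreover, consecutive cells along $P\setminus y$ are equal or adjacent. Thus, if $\tau$ is a cell, it is within distance $rc$ of the first cell met by $P\setminus y$. That first cell either contains $v$ or is reached by the part $\{v\}$. So, given $v$, there are at most $\Delta^{rc+3}$ possibilities for $\tau$.

The vertices of $P$ strictly between $\tau$ and $y$ are outside. If $y$ is a pin, then $\tau$ reaches $y$. Otherwise $y$ has a home, and since $s=r+1$, this home equals $\tau$ or is reached by $\tau$. So, given $\tau$, there are at most $\Delta+2K\Delta^{c+1}(\Delta+1)$ possibilities for $y$. This proves (3).

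\medskip
It remains to bound the number of times that a set $Y_\sigma$ is chosen afresh. Call a pin or cell of the $j$th frame {\em old} if it was a pin or cell of the $(j-1)$th frame, and {\em new} otherwise. The {\em view} of a cell $\sigma$ consists of the cells within distance $c$ of $\sigma$, and the pins reached by cells at distance less than $c$ from $\sigma$.

\claim{4}{If every member of the view of $\sigma$ is old, then $\sigma$ has the same escapes in the $j$th frame as in the $(j-1)$th.}
Let $\tau$ be a cell at distance less than $c$ from $\sigma$. Consider an $s$-path starting in $\tau$ whose internal vertices were outside in the earlier frame. If one of them is now in $F$, then the first such vertex is a new pin or lies in a new cell, and is reached by $\tau$, contrary to hypothesis. So the $s$-paths that start in $\tau$, end in $F$, and have their internal vertices outside, are the same in the two frames; and each ends at an old pin or in an old cell. By induction on distance, the cells at each distance up to $c$ from $\sigma$ are the same in the two frames. An escape in either frame is made of such paths laid end to end, and (4) follows.

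\claim{5}{If the $j$th frame has $q$ new pins and cells, then at most $q\Delta^{c+1}$ cells have a new member in their view.}
A given new cell is in at most $\Delta^{c+1}$ views. Now let $z$ be a new pin, in the view of a cell $\sigma$ whose view contains no new cell. Then $z$ is reached by an old cell $\tau$ at distance less than $c$ from $\sigma$. In the $(j-1)$th frame, $z$ belonged to some part different from $\tau$, and that part reached $\tau$, by the same path. So there are at most $\Delta$ possibilities for $\tau$, and at most $\Delta^{c+1}$ for $\sigma$. This proves (5).

\medskip
By (1), at most $4bj$ pins and cells are created up to the $j$th frame. By (4) and (5), a set $Y_\sigma$ is chosen afresh at most $4bj\Delta^{c+1}$ times. Hence
$$|S_1\cup\cdots\cup S_j|\le 4bj\,(1+2K\Delta^{c+1}).$$
Together with (3), this proves \ref{closure}.\bbox

\section{The main result}

We deduce \ref{mainthm} from the following decomposition theorem.

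\begin{thm}\label{levels}
For all $k,r,d\ge 1$ there exists $w$ with the following property. Let $G$ be a $(24r+5,d)$-sparse digraph that does not embed the $k\times k$ acyclic wall. Then there are sets
$$V(G)=S_0\supseteq S_1\supseteq\cdots\supseteq S_\ell=\emptyset,$$
with $|S_i|\le 2^{-i}|V(G)|$, such that for $1\le i\le \ell$, each vertex $v\notin S_i$ is joined to at most $w$ vertices of $S_{i-1}$ by $r$-paths with no internal vertex in $S_i$.
\end{thm}
\Proof Let $C$ be an integer satisfying \ref{closure} with $r$ replaced by $6r$. In this proof ``closed'' means $(6r,C)$-closed. Define
$$p=\frac1{16C^3},\qquad \theta=\frac{2C+8}{p},\qquad M=8C^2(C+1),\qquad w=C+(C+1)\theta M.$$
A vertex $x$ is a {\em hub} for a set $W$ if there are $\theta$ $4r$-paths from $x$ to $W\setminus\{x\}$, pairwise disjoint except for $x$.

\claim{1}{Every set $W\subseteq V(G)$ has at most $|W|/(8C^2)$ hubs.}
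Choose $W'\subseteq W$ by including each vertex independently with probability $p$. By \ref{closure}, there is a closed set $S'\supseteq W'$ with $|S'|\le C|W'|$. Let $x$ be a hub for $W$. The number of its $\theta$ paths that end in $W'$ has mean $2C+8$, and variance at most $2C+8$. By Chebyshev's inequality, it exceeds $C$ with probability at least $1/2$. When it does, $x\in S'$, for otherwise the first vertices of $S'$ on these paths contradict that $S'$ is closed. So the number of hubs is at most twice the expectation of $|S'|$, which is at most $2Cp|W|$. This proves (1).

\medskip
Each set $S_i$ must include $S_{i+1}$, and must also break up $S_{i-1}$, so we construct all the sets at once. For each $i\ge 1$ we run a separate copy of the procedure of \ref{closure}. At any moment, let $X_i$ be the set of vertices that the $i$th copy has received, let $S_i$ be its latest response, and let $W_i$ be the union of all its responses. Initially these sets are empty, and no copy is sent the same vertex twice. Thus $S_i$ is closed, and
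$$X_i\subseteq S_i\subseteq W_i\quad\text{and}\quad |W_i|\le C|X_i|.$$
Let $S_0=W_0=V(G)$. For each $i\ge1$ we also keep a set $\mathcal H_i$ of disjoint $4r$-trees, initially empty, each containing a vertex of $X_i$ and at least $M$ vertices of $W_{i-1}$.

We perform the following steps for as long as possible, using the second only when the first is not available for any $i$.
\begin{itemize}
\item If some vertex not in $X_i$ belongs to $W_{i+1}$, or is a hub for $W_{i-1}$, send it to the $i$th copy.
\item If some $v\notin S_i$ is joined to at least $(C+1)\theta M$ vertices of $W_{i-1}$ by $r$-paths of $G\setminus S_i$, enlarge $\mathcal H_i$ as in (2) below.
\end{itemize}

\claim{2}{In the situation of the second step, we can increase $|\mathcal H_i|$ by sending at most $C+1$ vertices to the $i$th copy.}
Let $B$ be the set of those vertices of $W_{i-1}$. Apply \ref{gettree} to $v$ and $B$ in $G\setminus S_i$, obtaining a $4r$-tree $T$. Every leaf of $T$ other than $v$ is in $B$. So a vertex of degree more than $\theta$ in $T$ would be a hub for $W_{i-1}$; but all hubs are in $X_i\subseteq S_i$, since the first step is not available. Thus $T$ has maximum degree at most $\theta$.

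Root $T$ at $v$. Choose a vertex furthest from $v$ whose descendants (including itself) contain at least $M$ vertices of $B$. They contain at most $1+\theta(M-1)\le \theta M$ vertices of $B$. Remove them and repeat. We obtain $C+1$ disjoint subtrees of $T$, each containing at least $M$ vertices of $B$.

Next, let $H\in \mathcal H_i$ meet $T$. There is a $2r$-path of $T$ from $v$ to $H$, and $H$ is a $4r$-tree containing a vertex of $S_i$. So some vertex of $S_i\cap V(H)$ is joined to $v$ by a $6r$-path with no other vertex in $S_i$. Since $S_i$ is closed and the members of $\mathcal H_i$ are disjoint, $T$ meets at most $C$ of them. Replace these by the $C+1$ subtrees, and send one vertex of each subtree to the $i$th copy (unless it is already in $X_i$). This proves (2).

\claim{3}{After any number of steps, $|W_i|\le |W_{i-1}|/(2C)$ for all $i\ge 1$.}
The sets $W_i$ only grow, so hubs remain hubs. The second step has been used for $i$ at most $|\mathcal H_i|\le |W_{i-1}|/M$ times. Hence, by (1),
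$$|X_i|\le |W_{i+1}|+\frac{|W_{i-1}|}{8C^2}+\frac{(C+1)|W_{i-1}|}{M}=|W_{i+1}|+\frac{|W_{i-1}|}{4C^2},$$
and so $|W_i|\le C|W_{i+1}|+|W_{i-1}|/(4C)$. Only finitely many of the sets $W_i$ are nonempty, so (3) holds for all large $i$. If it holds for $i+1$, then $|W_i|\le |W_i|/2+|W_{i-1}|/(4C)$, and so it holds for $i$. This proves (3).

\medskip
By (3), $W_i$ is always empty for $i>\log_2|V(G)|$, and therefore so are $X_i$ and $\mathcal H_i$. Every step increases $\sum_i(|X_i|+|\mathcal H_i|)$, so the process stops. At that point $S_{i+1}\subseteq W_{i+1}\subseteq X_i\subseteq S_i$ for all $i\ge 1$, and $|S_i|\le 2^{-i}|V(G)|$ by (3).

Finally, let $v\notin S_i$, and consider the vertices of $S_{i-1}$ joined to $v$ by $r$-paths with no internal vertex in $S_i$. At most $C$ of them are in $S_i$, because $S_i$ is closed. Fewer than $(C+1)\theta M$ are not in $S_i$, because $S_{i-1}\subseteq W_{i-1}$ and neither step is available. This proves \ref{levels}.\bbox

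\noindent{\bf Proof of \ref{mainthm}.}\ \ Take $S_0,\ldots,S_\ell$ as in \ref{levels}, and order $V(G)$ so that for each $i$, the vertices of $S_i$ are earlier than all the others. Let $v\in S_{i-1}\setminus S_i$. Every vertex earlier than $v$ is in $S_{i-1}$, and no vertex later than $v$ is in $S_i$. So $v$ has at most $w$ $r$-predecessors. This proves \ref{mainthm}.\bbox

\noindent{\bf Proof of \ref{minorfree}.}\ \ By a theorem of Mader~\cite{Mader}, there exists $d$ such that every simple graph with no $K_t$ minor has average degree at most $d$. So every member of $\mathcal C$ is $(r,d)$-sparse for all $r$, and the first statement implies the third, by \ref{mainthm}. The third implies the second, and the second implies the fourth by \ref{packing}.

Now suppose some $G\in\mathcal C$ includes a subdivision of the $k\times k$ acyclic wall. For $1\le i\le k$, follow the $i$th horizontal path from its start to $b_{i,i}$, and then follow the $i$th vertical path to its end. These $k$ directed paths pairwise meet, and no vertex is in three of them. So if the fourth statement holds then $k\le 2c$, and hence the first holds. This proves \ref{minorfree}.\bbox

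\section{Tree-width, colouring numbers, and other related work}

Two special cases of \ref{mainthm} are known theorems. First, if we replace each edge of a graph by two opposite directed edges, then the $r$-width of the result is the tree-width of the graph, for every $r$. So \ref{minorfree} contains \ref{GM5}. (This is not an independent proof of \ref{GM5}, because for digraphs with directed cycles we used~\cite{KK}. For acyclic digraphs we used no grid theorem.)

Second, if we direct a bipartite graph from one side to the other, then an $r$-path is just a path with at most $r$ edges. The $r$-width is then one less than the strong $r$-colouring number of Kierstead and Yang~\cite{KY}. In this case \ref{mainthm} and \ref{converse} give, for bipartite graphs, Zhu's theorem~\cite{Zhu} that these numbers characterize the classes of bounded expansion of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}.

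The second case also shows that the sparsity hypothesis cannot be replaced by excluding more grids. Take bipartite graphs whose minimum degree and girth tend to infinity, directed from one side to the other. They are acyclic and have unbounded width. But a fixed digraph whose underlying graph is not a forest is embedded by only finitely many of them, and forests have $r$-width at most one.

Our definitions are those of the theory of bounded expansion, with every directed path given length one. The statement \ref{closure} is modelled on the closure lemma of Drange et al.~\cite{Drange} in that theory. The new difficulty is that our paths may be arbitrarily long, so we cannot put them into the closed set, and must cut them instead.

Colouring numbers and shallow minors for digraphs were studied by Kreutzer, Muzi, Ossona de Mendez, Rabinovich and Siebertz~\cite{KMORS}, with the length of a directed path measured by its number of edges. The Kelly-width of Hunter and Kreutzer~\cite{HK} is defined by an elimination order, like $r$-width, but it counts only directed paths in one direction, and is trivial for acyclic digraphs. On the algorithmic side, Kawarabayashi, Lorenz, Milani and Stegemann~\cite{KLMS} showed that the disjoint paths problem remains W[1]-hard in acyclic digraphs without large grid minors.

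In comparison with the theorem of Chudnovsky and Seymour, ours needs no drawing, and holds in all digraphs. On the other hand their bound is polynomial, while ours is of tower type in $k$, because of the repeated use of \ref{sweep}. We do not know whether the $2$-width of a planar digraph with no $k\times k$ acyclic wall is bounded by a polynomial in $k$.

\end{document}
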